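# The volume conjecture for Whitehead chains by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. H. Wong proved that the colored Jones polynomials of Whitehead chains at $e^{2\pi i/(N+1/2)}$ grow at a rate given by the volume of an incomplete hyperbolic structure determined by the colors. We give a short proof that uses no quantum dilogarithm, Poisson summation or contour deformation. Summation by parts computes the effect of changing one color by one, and the answer is a discrete form of Schläfli's formula.

## 1. Introduction

The Whitehead chain $W_{a,1,c,d}$ is the closure of a stack of $a$ full twists, one belt, $c$ clasps and $d$ mirror clasps, with $c+d\ge1$. Its complement has volume $(c+d)v_{\rm oct}$, where $v_{\rm oct}$ is the volume of the regular ideal octahedron [V]. Write $W_c=W_{0,1,c,0}$, so that $W_1$ is the Whitehead link. Put
$$h=\frac{2\pi}{N+\frac12},\qquad \alpha=2\pi-hM_1,\qquad \beta=2\pi-hM_2 .$$
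Let $J_{M_1,M_2}$ be the unnormalized colored Jones polynomial at $t=e^{ih}$, with color $M_1$ on the belt and $M_2$ on the other components.

For a hyperbolic structure near the complete one, let $u_j,v_j$ be the logarithmic holonomies of the meridian and longitude of the $j$-th component, with the belt first. Longitudes are *geometric*, meaning perpendicular to the meridian in the complete cusp. Let $V_c(\alpha,\beta)$ be the volume of the structure on $S^3\setminus W_c$ with $u_1=i\alpha$ and $u_j=i\beta$ for $j\ge2$.

**Theorem.** *For each $c\ge1$ there is $\delta>0$ such that (A)–(C) hold for $|\alpha|,|\beta|\le\delta$.*

**(A)** *Uniformly in the colors, as $N\to\infty$,*
$$h\log|J_{M_1,M_2}(W_c)|=V_c(\alpha,\beta)+O\Big(\frac{\log N}{N}\Big).$$

**(B)** *$V_c(\alpha,\beta)$ is also the volume of the structure with $u_1=i\alpha$ and $v_j=2i\beta$ for $j\ge2$.*

**(C)** *For the Whitehead link there are potential functions $\Phi^\pm(x,y)$ whose critical point equations are the gluing and holonomy equations of an ideal triangulation. They have critical points depending holomorphically on $(\alpha,\beta)$. The two critical values are equal and have real part $V_1(\alpha,\beta)$.*

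**(D)** *For all $a,c,d$, we have $h\log|J_{N,N}(W_{a,1,c,d})|\to(c+d)v_{\rm oct}$.*

If $M_j/(N+\frac12)\to s_j$, then $(\alpha,\beta)\to(2\pi(1-s_1),2\pi(1-s_2))$. So the theorem contains Wong's asymptotic theorems [W, Theorems 3, 4 and 5], which are likewise proved for $s_1,s_2$ near $1$. Wong specifies his longitude by a figure. The remark in §6 shows that his formula holds for the geometric longitude and for no other. We do not revisit his application of (D) to Turaev–Viro invariants.

**Previous work.** Zheng [Z] and van der Veen [V] treated the color $N$ at $e^{2\pi i/N}$, where the largest term of the sum gives the growth rate. For nonzero limiting angles the sum is exponentially smaller than its largest term, and this cancellation is the real difficulty.

Wong handles it by Ohtsuki's method [O]. He interpolates the summand by quantum dilogarithms, applies Poisson summation, and uses the saddle point method in several complex variables. He then identifies the critical value through a five-tetrahedron triangulation and a Bloch–Wigner identity. I know of no other proof. Later work on related cases uses the same analytic method [WY, CZ, K].

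**What is new.** The proof rests on two observations.

1. An elementary summation lemma (§2) controls the cancellation using only the ratios of neighboring terms.
2. These ratios are exactly the edge and meridian expressions of the standard triangulation of the Whitehead link complement (§4).

The proof reaches the meridian volume $V_c$ directly. This also answers a question left open in [W]: Wong's limit does agree with the prediction of his Conjecture 6 when both angles are nonzero.

The outside inputs are the classical formula for $J$, the classical gluing equations of the Whitehead link, and basic facts about hyperbolic structures. No result of [W] is used.

## 2. A summation lemma

The lemma says that a sum behaves like a point mass at the complex point where its term ratios equal $1$. The summation by parts is in the spirit of Stein's method and of discrete loop equations [BGG]. Iterating about $1/h$ times to get an exponentially small error is a device from averaging theory [Ne].

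Fix $z_*\in\mathbb C^m$. Let $D_s$ be the closed polydisc of radius $s$ about $z_*$, and let $\|\cdot\|_s$ be the supremum norm on it. The $e_k$ are the coordinate vectors.

**Lemma 1.** *Let $A:h\mathbb Z^m\to\mathbb C$ have finite support. Suppose that*
$$A(z)-A(z-he_k)=A(z)\,\varepsilon_k(z)\qquad(z\in h\mathbb Z^m\cap D_r),$$
*where $\varepsilon(z)=G(z)(z-z_*)$ for an invertible holomorphic matrix $G$ on $D_{4r}$. Put $L(\phi)=\sum_{z\in h\mathbb Z^m\cap D_r}A(z)\phi(z)$. Then, for $\phi$ holomorphic on $D_{4r}$ and $h$ small,*
$$L(\phi)=\big(\phi(z_*)+O(h)\big)L(1)+O\Big(\sum_{z\notin D_{r/2}}|A(z)|+e^{-\kappa/h}\sum_z|A(z)|\Big).$$
*The constant $\kappa>0$ and the implied constants depend only on $m$, $r$, and bounds for $G^{-1}$ and $\phi$ on $D_{4r}$.*

*Proof.* Let $f$ be holomorphic on $D_s$, where $2r\le s\le4r$. Replace the coordinates of $z$ by those of $z_*$ one at a time. This gives $f-f(z_*)=\sum_k(z-z_*)_kf_k$, with $\|f_k\|_s\le2\|f\|_s/s$ by the maximum principle. Since $z-z_*=G^{-1}\varepsilon$, we get
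$$f=f(z_*)+\sum_k\varepsilon_k\psi_k,\qquad\|\psi_k\|_s=O(\|f\|_s).$$
Define $Tf(z)=\sum_k\big(\psi_k(z)-\psi_k(z+he_k)\big)$. Sum $L(\varepsilon_k\psi_k)$ by parts. The boundary terms lie outside $D_{r/2}$, so
$$L(f)=f(z_*)L(1)+L(Tf)+O\Big(\|f\|_s\sum_{z\notin D_{r/2}}|A(z)|\Big).\tag{1}$$
Cauchy's estimate gives a constant $C\ge1$ such that
$$\|Tf\|_{s-\tau}\le\frac{Ch}{\tau}\|f\|_s\qquad(2h\le\tau\le r).$$

Start with $f=\phi$ and $s=4r$. Apply this estimate once with $\tau=r$, and then $p=\lfloor r/(2Ch)\rfloor$ times with $\tau=2Ch$. For $1\le j\le p+1$ we obtain $T^j\phi=O(2^{-j}h)$ on a polydisc of radius at least $2r$. Now add (1) for $f=\phi,T\phi,\dots,T^p\phi$. The coefficient of $L(1)$ is $\phi(z_*)+O(h)$, and the boundary errors form a geometric series. The remaining term $L(T^{p+1}\phi)$ is $O(2^{-p}\sum|A|)$. ∎

## 3. The sum

Write $[k]=(t^{k/2}-t^{-k/2})/(t^{1/2}-t^{-1/2})$. The tangle eigenvalues in [Z] and [V, proof of Lemma 1], with the usual eigenvalue $[M_1(2n+1)]/[2n+1]$ for the belt, give the following formula up to a factor of modulus one:
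$$J_{M_1,M_2}(W_{a,1,c,d})=\sum_{n=0}^{M_2-1}[M_1(2n+1)]\,t^{an(n+1)}\,C_n(t)^c\,C_n(t^{-1})^d,$$
$$C_n(t)=\sum_{l=0}^{M_2-1-n}t^{-M_2(n+l)}\prod_{j=1}^n\frac{(1-t^{M_2-l-j})(1-t^{l+j})}{1-t^j}.$$
Complex conjugation does not change $|J|$, so we evaluate at $q=e^{-ih}$ instead of $t$. Put
$$B=q^{M_2}=e^{i\beta},\qquad g(X)=(1-X)\Big(1-\frac BX\Big),\qquad b(n,l)=B^{-n-l}\prod_{j=1}^n\frac{g(q^{l+j})}{1-q^j}.$$
Let $m=c+d+1$. For $z=(x,y_1,\dots,y_{c+d})=h(n,l_1,\dots,l_{c+d})$ in the range of summation, put
$$A(z)=e^{-i\alpha(x-\pi)/h}\,q^{an(n+1)}\prod_{k\le c}b(n,l_k)\prod_{k>c}\overline{b(n,l_k)}.$$
Set $A=0$ elsewhere, and let $S(\alpha,\beta)=\sum_zA(z)$. We have $[M_1(2n+1)]=\sin(\alpha(n+\frac12))/\sin(h/2)$ and $\alpha/h\in\mathbb Z+\frac12$. Hence
$$|J_{M_1,M_2}|=\frac{\big|e^{-i\alpha/2}S(\alpha,\beta)+e^{i\alpha/2}S(-\alpha,\beta)\big|}{2\sin(h/2)}.\tag{2}$$

### Ratios of terms

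Let $(x,y)=h(n,l)$, $X=q^{n+l}=e^{-i(x+y)}$ and $Y=q^l=e^{-iy}$. Directly from the product,
$$\frac{b(n,l)}{b(n-1,l)}=P:=\frac{g(X)}{B(1-X/Y)},\qquad\frac{b(n,l)}{b(n,l-1)}=Q:=\frac{g(X)}{B\,g(Y)}.$$
Raising $M_2$ by one multiplies $b(n,l)$ by
$$R:=\frac{1-B/Y}{X-B}.$$

At $(x,y)=(\pi,\frac\pi2)$ with $\beta=0$, we have $(X,Y,B)=(i,-i,1)$, $P=Q=1$, and
$$d\log P=(-1+\tfrac i2)\,dx-dy,\qquad d\log Q=-dx-2\,dy.\tag{3}$$
Let $z^0=(\pi,\frac\pi2,\dots,\frac\pi2)$. Near $(z^0,0,0)$, the ratios $\rho_k=A(z)/A(z-he_k)$, $0\le k\le c+d$, are thus analytic functions of $(z,\alpha,\beta)$ that do not depend on $N$. They equal $1$ at that point. Their Jacobian in $z$ there is the symmetric matrix $H$ with
$$\xi^TH\xi=-\sum_{k\ge1}\big((\xi_0+\xi_k)^2+\xi_k^2\big)+i\Big(\frac{c-d}2-2a\Big)\xi_0^2 .$$
The real part of $H$ is negative definite, so $H$ is invertible.

### Sizes of terms

The next lemma is a condensed form of the argument of [Z, V]. Write $\mathcal V=(c+d)v_{\rm oct}$.

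**Lemma 2.** *(i) Given $r,\kappa>0$, there is $\eta>0$ such that, for all sufficiently small $|\beta|$ and $h$,*
$$\sum_{|z-z^0|\ge r/4}|A(z)|+e^{-\kappa/h}\sum_z|A(z)|\le e^{(\mathcal V-\eta)/h}.$$

*(ii) $S(-\frac h2,\frac h2)\sim S(\frac h2,\frac h2)$, and $h\log|S(\frac h2,\frac h2)|=\mathcal V+O(h\log N)$.*

*Proof.* (i) Let $\ell(s)=\log|2\sin(s/2)|$. Then $h\log|b|$ is a combination of Riemann sums of this piecewise monotone function. The sample points stay at distance at least $h/2$ from its logarithmic singularities. So, uniformly,
$$h\log|b(n,l)|=f_\beta(x,y)+O(h\log N),\qquad f_\beta=\int_y^{x+y}\big(\ell(s)+\ell(s+\beta)\big)ds-\int_0^x\ell(s)\,ds.\tag{4}$$

Consider $f_0$ on the triangle $x,y\ge0$, $x+y\le2\pi$. For fixed $x>0$ it is largest exactly when $[y,x+y]$ is centered at $\pi$, that is, when $y=\pi-x/2$. Along this line its derivative is $2\ell(\pi+x/2)-\ell(x)=\log\cot(x/4)$. So $f_0$ has a unique maximum, at $(\pi,\frac\pi2)$. The maximum value is $\int_0^\pi\log\cot(x/4)\,dx$, which is four times Catalan's constant and equals $v_{\rm oct}$. Since $f_\beta(x,y)$ is jointly continuous and there are $O(N^m)$ terms, (i) follows.

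(ii) Take $\alpha=\pm h/2$ and $\beta=h/2$, and let $\hat z$ be a lattice point nearest to $z^0$. Multiplying the ratios $\rho_k$ along a lattice path gives
$$\frac{A(\hat z+\zeta)}{A(\hat z)}=\exp\Big(\frac{\zeta^TH\zeta}{2h}+O\big(|\zeta|+|\zeta|^3/h\big)\Big).$$
For $\zeta$ in a small fixed ball this is $O(e^{-\gamma|\zeta|^2/h})$ with $\gamma>0$. The terms outside the ball are negligible by (i) and (4). Put $\zeta=\sqrt h\,\xi$. Dominated convergence gives
$$S(\pm\tfrac h2,\tfrac h2)\sim A(\hat z)\,h^{-m/2}\int_{\mathbb R^m}e^{\xi^TH\xi/2}\,d\xi ,$$
and the Gaussian integral is nonzero. The values of $A(\hat z)$ for the two signs have ratio tending to $1$, and (4) gives their size. ∎

Lemma 2(ii) and (2) prove **(D)**.

## 4. The ratios are the gluing equations

We use the following classical description [NR, §6]; see also [T, §5.3]. The Whitehead link complement is a union of four ideal tetrahedra with shapes $w_1,\dots,w_4$, all equal to $i$ in the complete structure. The gluing equations are
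$$w_1w_2w_3w_4=1,\qquad(1-w_1)(1-w_2)=(1-w_3)(1-w_4).\tag{5}$$
The logarithmic holonomies vanish at the complete structure and satisfy
$$e^{v_1/2}=\frac{1-w_3}{1-w_1},\quad e^{v_2/2}=\frac{1-w_4}{1-w_1},\quad e^{u_1+v_1/2}=-w_2w_3,\quad e^{u_2+v_2/2}=-w_2w_4.\tag{6}$$
(The longitude used in [NR] is the null-homologous one, with holonomy $2u_j+v_j$.) We also use that the structures near a complete one are parametrized by the logarithmic holonomies of one peripheral curve in each cusp [NZ].

**Symmetries.** Two permutations of the shapes preserve (5) and the volume. The transposition $w_3\leftrightarrow w_4$ exchanges the cusps. The permutation $(w_3,w_4,w_1,w_2)$ negates $(u_1,v_1)$ and fixes $(u_2,v_2)$. In particular, $v_1$ is odd in $u_1$.

**Schläfli's formula.** Put $\langle f,f'\rangle=\log|f|\,d\arg f'-\log|f'|\,d\arg f$. This pairing is alternating, bimultiplicative and unaffected by signs. The volume of an ideal tetrahedron of shape $w$ has differential $\langle w,1-w\rangle$. By (5) and (6),
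$$\sum_k\langle w_k,1-w_k\rangle=\langle w_2w_3,e^{v_1/2}\rangle+\langle w_2w_4,e^{v_2/2}\rangle=\sum_j\langle e^{u_j},e^{v_j/2}\rangle.$$
Thus
$$d\operatorname{Vol}=\tfrac12\sum_{j=1}^2\big(\operatorname{Re}u_j\;d\operatorname{Im}v_j-\operatorname{Re}v_j\;d\operatorname{Im}u_j\big).\tag{7}$$

**Chains.** The complement of the belt of $W_c$ is a solid torus containing $c$ identical clasps in a row. So $S^3\setminus W_c$ is a $c$-fold cyclic cover of $S^3\setminus W_1$. The meridian of the belt covers its image $c$ times, and the other cusps map homeomorphically. Therefore $V_c(\alpha,\beta)=cV_1(\alpha/c,\beta)$, and (7) gives
$$\partial_\alpha V_c=-\tfrac12\operatorname{Re}v_1,\qquad\partial_\beta V_c=-\tfrac c2\operatorname{Re}v_2.\tag{8}$$
Here and in §5, $v_1$ and $v_2$ belong to the Whitehead link structure with $(u_1,u_2)=(i\alpha/c,i\beta)$.

**The substitution.** Set
$$w_1=\frac XB,\qquad w_2=\frac{Y(1-X)}{X(1-Y)},\qquad w_3=\frac{1-Y}{1-X},\qquad w_4=\frac BY.$$
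Their product is $1$, and all four equal $i$ at $(X,Y,B)=(i,-i,1)$. Using $1-w_2=\frac{X-Y}{X(1-Y)}$ and $1-w_3=\frac{Y-X}{1-X}$, we find
$$\frac{(1-w_1)(1-w_2)}{(1-w_3)(1-w_4)}=Q.$$
So the gluing equations reduce to $Q=1$. When this holds, (6) becomes
$$e^{u_1}=P,\qquad e^{u_2}=B,\qquad e^{u_1+v_1/2}=-\frac YX=e^{i(x-\pi)},\qquad e^{v_2/2}=-BR.\tag{9}$$

By (3) and the implicit function theorem, the equations
$$P=e^{i\alpha/c},\qquad Q=1$$
have a unique solution $(x_*,y_*)$ near $(\pi,\frac\pi2)$, holomorphic in small $(\alpha,\beta)$. By (9), it describes the structure with $(u_1,u_2)=(i\alpha/c,i\beta)$.

## 5. Proof of (A)

Now $a=d=0$ and $\mathcal V=cv_{\rm oct}=V_c(0,0)$. The term ratios are
$$\rho_0=e^{-i\alpha}\prod_{k=1}^cP(x,y_k),\qquad\rho_k=Q(x,y_k)\quad(1\le k\le c).$$
All of them equal $1$ at $z_*=(x_*,y_*,\dots,y_*)$.

**Step 1: changing a color by one.** Put $\varepsilon_k=1-1/\rho_k$. Then $\varepsilon(z)=G(z)(z-z_*)$, where $G(z)$ is the average of the Jacobian of $\varepsilon$ over the segment from $z_*$ to $z$. Near $(z^0,0,0)$ this matrix is close to $H$. So we can fix $r$ such that Lemma 1 applies, with the same constants, for all small $\alpha,\beta$. Take $\eta$ from Lemma 2(i), and take $\alpha,\beta$ small enough that $|z_*-z^0|<r/4$.

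Replacing $\alpha$ by $\alpha-h$ multiplies $A$ by $e^{i(x-\pi)}$. Replacing $\beta$ by $\beta-h$ multiplies $A$ on $D_r$ by $\prod_kR(x,y_k)$. Apply Lemma 1 to these two functions and evaluate them at $z_*$ by (9). Lemma 2(i) bounds both the error and the terms outside $D_r$. We get
$$\begin{aligned}S(\alpha-h,\beta)&=\big(e^{u_1+v_1/2}+O(h)\big)\,S(\alpha,\beta)+O\big(e^{(\mathcal V-\eta)/h}\big),\\ S(\alpha,\beta-h)&=\big((-e^{v_2/2-u_2})^c+O(h)\big)\,S(\alpha,\beta)+O\big(e^{(\mathcal V-\eta)/h}\big).\end{aligned}\tag{10}$$

**Step 2: the additive errors are negligible.** Choose $\delta<\eta/4$ so small that, for $|\alpha|,|\beta|\le\delta$, (10) holds and both multipliers have modulus between $3/4$ and $4/3$. Consider the grid of points in this square with coordinates in $h(\mathbb Z+\frac12)$. We claim that, for large $N$,
$$|S|\ge e^{(\mathcal V-\eta/2)/h}\tag{11}$$
on the whole grid.

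Wherever (11) holds, (10) shows that $|S|$ is at least half as large at each neighboring point. At $(\frac h2,\frac h2)$ we have $|S|=e^{(\mathcal V+o(1))/h}$ by Lemma 2(ii). Every grid point is at most $2\delta/h+1$ steps from there, and $2\delta\log2<\eta/2$. The claim follows by induction on the number of steps.

By (11), the relations (10) become
$$\frac{S(\alpha-h,\beta)}{S(\alpha,\beta)}=e^{u_1+v_1/2+O(h)},\qquad\frac{S(\alpha,\beta-h)}{S(\alpha,\beta)}=(-1)^ce^{c(v_2/2-u_2)+O(h)}.\tag{12}$$

**Step 3: telescoping.** Compare (12) with (8), recalling that $u_1,u_2$ are purely imaginary. The function $h\log|S|-V_c$ changes by $O(h^2)$ at each step of the grid. It is $O(h\log N)$ at $(\frac h2,\frac h2)$, and only $O(1/h)$ steps are needed. Hence
$$h\log|S(\alpha,\beta)|=V_c(\alpha,\beta)+O(h\log N).$$

**Step 4: the two terms of (2) do not cancel.** For $\alpha>0$, multiply the first relation of (12) over the $2\alpha/h$ values $\alpha,\alpha-h,\dots,-\alpha+h$. The exponent $u_1+v_1/2$ is odd in $\alpha$. So these exponents cancel in pairs, except for the first, which is $O(\alpha)$. Thus, for either sign of $\alpha$,
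$$S(-\alpha,\beta)/S(\alpha,\beta)=e^{O(|\alpha|)}.$$
After decreasing $\delta$, the numerator of (2) lies between $|S(\alpha,\beta)|$ and $3|S(\alpha,\beta)|$. This proves (A). ∎

## 6. Wong's formulation: proofs of (B) and (C)

**Proof of (B).** By the covering in §4 it suffices to treat $c=1$. We use a hidden symmetry of the Whitehead link, of the kind found in [HMW]. When $Q=1$, (9) gives
$$e^{u_1}=\frac{g(X)}{B(1-X/Y)},\quad e^{-v_1/2}=\frac{g(X)}{B(1-Y/X)},\quad e^{v_2/2}=\frac{1-B/Y}{1-X/B},\quad e^{-v_2/2}=\frac{1-Y}{1-1/X}.$$
The substitution $(X,Y)\mapsto(B/X,B/Y)$ fixes $g(X)$ and $g(Y)$. So it preserves $Q=1$, exchanges the first two expressions, and exchanges the last two.

Follow it by complex conjugation of $X,Y,B$. The resulting map fixes $(i,-i,1)$ and acts on nearby structures by
$$(u_1,\;v_1/2,\;u_2,\;v_2)\longmapsto(-\bar v_1/2,\;-\bar u_1,\;\bar u_2,\;-\bar v_2).$$
It preserves the form (7), and hence the volume. It sends the structure with $(u_1,u_2)=(i\beta,i\alpha)$ to the one with $(v_1,u_2)=(2i\beta,-i\alpha)$. The two symmetries of §4 now give (B). ∎

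**Remark.** Linearizing (5) and (6) gives $v_j=-2iu_j+O(|u|^2)$. So (7) gives
$$\operatorname{Vol}=v_{\rm oct}-\tfrac12\big(|u_1|^2+|u_2|^2\big)+O(|u|^3).$$
Prescribing $v_2+ku_2=2i\beta$ makes $|u_2|^2=4\beta^2/(k^2+4)$ to leading order. Thus (B) fails for every other longitude.

**Proof of (C).** Let $c=1$. For complex $(x,y,\alpha,\beta)$ near $(\pi,\frac\pi2,0,0)$, use principal logarithms to define
$$\Phi^\pm=\mp i\alpha(x-\pi)-i\beta(x+y)+\int_y^{x+y}\log g(e^{-is})\,ds-\int_0^x\log(1-e^{-is})\,ds.$$
These are Wong's two potentials, up to complex conjugation, scaling by $2\pi$ and an imaginary additive constant. We have
$$\partial_x\Phi^\pm=\log P\mp i\alpha,\qquad\partial_y\Phi^\pm=\log Q.$$
By §4, the critical point equations are the gluing equations together with $(u_1,u_2)=(\pm i\alpha,i\beta)$, and they have holomorphic solutions.

Let $F(\alpha,\beta)$ be the critical value of $\Phi^+$. That of $\Phi^-$ is then $F(-\alpha,\beta)$. Differentiating at the critical point and using (9),
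$$\partial_\alpha F=-i(x_*-\pi)=-(u_1+v_1/2),\qquad e^{-\partial_\beta F}=R=-e^{v_2/2-u_2}.$$
The first expression is odd in $\alpha$. So $F$ is even in $\alpha$, and the two critical values agree. For real $\alpha,\beta$, these formulas and (8) show that $\operatorname{Re}F$ and $V_1$ have the same gradient. Finally, $\operatorname{Re}F(0,0)=f_0(\pi,\frac\pi2)=v_{\rm oct}$. Hence $\operatorname{Re}F=V_1$. ∎

## References

[BGG] A. Borodin, V. Gorin and A. Guionnet, *Gaussian asymptotics of discrete β-ensembles*, Publ. Math. IHÉS 125 (2017), 1–78.

[CZ] Q. Chen and S. Zhu, *On the asymptotic expansion of quantum invariants related to surgeries of Whitehead link I*, arXiv:2412.10868.

[HMW] C. Hodgson, R. Meyerhoff and J. Weeks, *Surgeries on the Whitehead link yield geometrically similar manifolds*, in Topology '90, de Gruyter, 1992, 195–206.

[K] S. Kakuta, *On the volume conjecture of the colored Jones invariants with arbitrary colors*, arXiv:2604.10472.

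[Ne] A. I. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48 (1984), 133–139.

[NR] W. Neumann and A. Reid, *Arithmetic of hyperbolic manifolds*, in Topology '90, de Gruyter, 1992, 273–310.

[NZ] W. Neumann and D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985), 307–332.

[O] T. Ohtsuki, *On the asymptotic expansion of the Kashaev invariant of the $5_2$ knot*, Quantum Topol. 7 (2016), 669–735.

[T] S. Tillmann, *Tropical varieties associated to ideal triangulations: The Whitehead link complement*, arXiv:1911.04619.

[V] R. van der Veen, *Proof of the volume conjecture for Whitehead chains*, Acta Math. Vietnam. 33 (2008); arXiv:math/0611181.

[W] K. H. Wong, *Asymptotics of some quantum invariants of the Whitehead chains*, arXiv:1912.10638.

[WY] K. H. Wong and T. Yang, *Relative Reshetikhin–Turaev invariants, hyperbolic cone metrics and discrete Fourier transforms II*, arXiv:2009.07046.

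[Z] H. Zheng, *Proof of the volume conjecture for Whitehead doubles of a family of torus knots*, Chin. Ann. Math. Ser. B 28 (2007), 375–388.
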